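# A recursive two-variable characterization of the solvable radical of a finite group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bandman, Grunewald and Kunyavskiĭ studied verbal dynamical systems that decide whether a finite group is solvable. We prove that there is a verbal dynamical system with two parameters $x,y$ that decides, in every finite group, whether a given element $y$ lies in the solvable radical. As a consequence, the radical is characterized by a sequence of two-variable words satisfying one fixed recurrence of finite order.

## 1. Introduction

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$, and groups act on the right. The solvable radical of $G$ is denoted by $R(G)$.

### Known results

The Engel recursion $e_{n+1}=[e_n,y]$ characterizes finite nilpotent groups (Zorn). More strongly, it characterizes the elements of the nilpotent radical of any finite group (Baer).

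Solvable analogues of Zorn's theorem were proved by Bandman, Greuel, Grunewald, Kunyavskiĭ, Pfister and Plotkin [3], by Bray, Wilson and Wilson [6], by Ribnere [13], and by Bandman, Grunewald and Kunyavskiĭ [4]. The last paper interprets these results through verbal dynamical systems and gives geometric criteria for $PSL_2(q)$ and $Sz(q)$. All these proofs find *one* pair $(x,y)$ in each minimal simple group whose sequence never reaches $1$.

An analogue of Baer's theorem requires such an $x$ for *every* $y\notin R(G)$, in every finite group. This problem is discussed in [2] and [9]. The strongest results I know are the following.

* Guralnick, Kunyavskiĭ, Plotkin and Shalev [11] proved that $y\in R(G)$ if and only if $\langle x,y\rangle$ is solvable for all $x\in G$.
* Wilson [14] proved that there is a profinitely convergent sequence of two-variable words whose eventual vanishing characterizes $R(G)$ in finite and in linear groups. Nam [12] recently extended this to further classes of groups.

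To my knowledge, no characterization of the radical by a fixed two-variable recursion was known.

### New results

Let $F$ be a free group of finite rank, and let $M$ be the normal closure of a new letter $z$ in $F*\langle z\rangle$. A *descending recursion* is a pair $(w,f)$ with $w\in F$ and $f\in[M,M]$. For a tuple $\mathbf g$ of group elements it defines the sequence
$$v_0=w(\mathbf g),\qquad v_{n+1}=f(\mathbf g,v_n).$$
The term $v_n$ lies in the $n$th derived subgroup of $\langle\mathbf g\rangle$, and $v_n=1$ implies $v_{n+1}=1$. The sequences in [3, 4, 6, 13] are of this kind.

**Theorem A.** *There are finitely many descending recursions $(w_1,f_1),\dots,(w_r,f_r)$ in two variables $x,y$, with sequences $v_n^{(1)},\dots,v_n^{(r)}$, such that for every finite group $G$ and every $y\in G$ the following are equivalent.*

1. *$y\in R(G)$.*
2. *For every $x\in G$ there is an $n$ with $v^{(1)}_n(x,y)=\dots=v^{(r)}_n(x,y)=1$.*
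3. *$v^{(i)}_{d+1}(x,y)=1$ for all $x\in G$ and all $i$, where $d$ is the derived length of $R(G)$.*

These recursions form a verbal dynamical system in the sense of [4, §1], with $s=2$ and forbidden set $G^2\times\{1\}^r$. Above every $y\notin R(G)$, the system has an initial point whose orbit ends in a cycle outside the forbidden set.

**Corollary B.** *There are an integer $k$, a word $\Phi$ with $\Phi(x,y,1,\dots,1)=1$, and words $u_m(x,y)$ satisfying*
$$u_m=\Phi(x,y,u_{m-1},\dots,u_{m-k})\qquad(m\ge k),$$
*with the following property. In every finite group $G$, we have $y\in R(G)$ if and only if $u_m(x,y)=1$ for all $x\in G$ and all large $m$.*

**Corollary C.** *Conditions 1 and 2 of Theorem A are also equivalent in every linear group over a field. Moreover, in all groups of order at most $N$, the radical is defined by $r$ equations in $x,y$ of length $(\log N)^{O(1)}$, required to hold for all $x$.*

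I do not prove that one can take $r=1$. The recursions needed for finitely many small groups are shown to exist but are not written out.

The proof uses the classification of finite simple groups, the theorem of [11] stated above, and the following theorem of [6]. A finite group is solvable if and only if it satisfies $s_n(x,y)\equiv1$ for some $n$, where $s_1=x$ and $s_{n+1}=[(s_n^{-1})^y,s_n]$.

## 2. Recursions that never reach the identity

Throughout, *bounded* means bounded by an absolute constant.

For a tuple $\mathbf g$, let $\kappa(\mathbf g)$ be the least total length $|w|+|f|$ of a descending recursion whose sequence at $\mathbf g$ never equals $1$. Put $\kappa(\mathbf g)=\infty$ if there is none. For $y\in G$, put
$$\kappa_G(y)=\min_{x\in G}\kappa(x,y).$$
If $y$ is an automorphism of a nonabelian simple group $S$, then $\kappa_S(y)$ means $\kappa_{S\langle y\rangle}(y)$, computed in $\operatorname{Aut}S$.

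Our main task is to show that $\kappa_G(y)$ is bounded for $y\notin R(G)$.

**Lemma 1.**

(a) *If the entries of $\mathbf h$ are words of bounded length in $\mathbf g$ and $\kappa(\mathbf h)$ is bounded, then $\kappa(\mathbf g)$ is bounded.*

(b) *If $\phi$ is a homomorphism defined on $\langle\mathbf g\rangle$, then $\kappa(\mathbf g)\le\kappa(\phi(\mathbf g))$. Hence $\kappa_G(y)\le\kappa_{\bar H}(\bar y)$ whenever $y\in H\le G$ and $\bar H$ is a quotient of $H$.*

(c) *Every finite nonsolvable group contains a pair $(a,b)$ with $\kappa(a,b)$ bounded.*

(d) *If $|G|$ is bounded and $y\notin R(G)$, then $\kappa_G(y)$ is bounded.*

*Proof.* Part (a) follows by substitution, and (b) is immediate. Part (c) follows from [6], because a finite group has only finitely many pairs.

For (d), use [11] to choose $x$ with $H=\langle x,y\rangle$ nonsolvable. Let $N$ be minimal among the nonsolvable normal subgroups of $H$, and take $v\in N\setminus R(H)$. Then $N$ is perfect and is the normal closure of $v$. So $v=f(x,y,v)$ for some $f\in[M,M]$, which gives a constant nontrivial sequence. Only finitely many pairs $(G,y)$ occur up to isomorphism. ∎

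We use (a) and (b) without further comment. The next reduction parallels the one in [2].

**Lemma 2.** *Suppose $y\in G$ normalizes, but does not centralize, a direct product of finite nonabelian simple groups. Then either $\kappa_G(y)$ is bounded, or $y$ induces a nontrivial automorphism $\bar y$ of some factor $S$ and $\kappa_G(y)\le\kappa_S(\bar y)$.*

*Proof.* This is clear if $y$ normalizes every factor. Suppose $y$ moves a factor $S$. Take $a,b\in S$ as in Lemma 1(c), and put $x=a\,b^{y^{-1}}$. The projection of $(x,x^y)$ to $S$ is $(a,b)$. ∎

The next two lemmas give descending maps that preserve the whole complement of a point stabilizer. They replace the search for periodic points on trace varieties in [4].

**Lemma 3.** *Let $p\in\{2,3\}$, and let $A=\langle a,b\rangle\cong C_p\times C_p$ lie in a permutation group. Suppose that $\beta$ is the unique fixed point of every nontrivial element of $A$. If $g$ moves $\beta$, then $\kappa(a,b,g)$ is bounded.*

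*Proof.* Let $e_0,\dots,e_p$ generate the $p+1$ subgroups of order $p$ in $A$. Every linear character of $A$ is trivial on some $e_i$. Hence $\prod_i(e_i-1)=0$ in $\mathbb ZA$.

The normal closure $\bar M$ of $z$ in $A*\langle z\rangle$ has abelianization $\mathbb ZA$. The left-normed commutator $[z,e_0,\dots,e_p]$ maps to $\prod_i(e_i-1)$, so it lies in $[\bar M,\bar M]$. It therefore lifts to a word $f\in[M,M]$ depending only on $p$.

If $v$ moves $\beta$, then the unique fixed point of $(e_i^{-1})^v$ is $\beta^v\ne\beta$. So $[v,e_i]=(e_i^{-1})^ve_i$ moves $\beta$. Thus every term of the sequence starting at $g$ moves $\beta$. ∎

Put
$$E(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad E^-(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix}.$$

**Lemma 4.** *Let $a,b\in\mathbb F_q$, with $ab$ a nonsquare and $a+b\ne0$. If $v\in SL_2(q)$ is not upper triangular, then $\kappa(E(a),E(a+b),v)$ is bounded. The same holds for the images in $PSL_2(q)$.*

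*Proof.* Consider
$$\varphi(s,t,z)=z\cdot sz^{-1}s^{-1}\cdot tzt^{-1}\cdot z^{-1}\cdot szs^{-1}\cdot tz^{-1}t^{-1}.$$
Each of $z$, $szs^{-1}$ and $tzt^{-1}$ occurs once with each sign, so $\varphi\in[M,M]$.

Let $c\ne0$ be the lower left entry of $v$, and put $\theta=-c^2$. By the Bruhat decomposition there is a $\xi$ such that $vE(t)v^{-1}=E(\xi)E^-(\theta t)E(-\xi)$ for all $t$. Therefore $\varphi(E(a),E(a+b),v)$ equals
$$E(\xi)\,E^-(\theta a)\,E(b)\,E^-(-\theta(a+b))\,E(a)\,E^-(\theta b)\,E(-\xi-a-b).$$

The product of the first four factors has bottom row $(X,\,1+\theta ab)$, where $X=-\theta b-\theta^2ab(a+b)$. The lower left entry of the whole product is then
$$(X+\theta b)(1+\theta ab)=-ab(a+b)\,c^4\,(1-abc^2).$$
This is nonzero because $ab$ is a nonsquare. By induction, no iterate is upper triangular. ∎

## 3. Groups of rank one

In §§3–4 we assume $q\ge q_0$, where $q_0$ is a sufficiently large absolute constant. For standard facts on groups of Lie type and their automorphisms, see [10].

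Let $L$ be $PSL_2(q)$, $PSU_3(q)$, $Sz(q)$ or ${}^2G_2(q)$, in characteristic $p$. Let $\Omega$ index its Sylow $p$-subgroups $U_\beta$. We use the following facts.

* $\operatorname{Aut}L$ acts faithfully on $\Omega$, and $U_\beta$ is regular on $\Omega\setminus\{\beta\}$. For $\alpha\ne\beta$ we have $L_\beta=U_\beta\rtimes L_{\alpha\beta}$, with $L_{\alpha\beta}$ cyclic. So $h\in L_{\alpha\beta}$ fixes a third point if and only if $C_{U_\beta}(h)\ne1$.
* $U_\beta$ has class at most $3$ and exponent dividing $p^2$.
* In the Suzuki and Ree groups, $|L_{\alpha\beta}|=q-1$, and an element of $L$ fixing three points has order at most $2$.
* In $PSL_2(q)$ and $PSU_3(q)$, put $Z_\beta=Z(U_\beta)\cong\mathbb F_q$. For $\gamma\ne\beta$, the group $\langle Z_\beta,Z_\gamma\rangle$ is $PSL_2(q)$ or $SL_2(q)$, with $Z_\beta,Z_\gamma$ as its upper and lower unitriangular subgroups. An element $h\in L_{\alpha\beta}$ acts on $Z_\beta$ by a scalar $\mu$. In $PSL_2(q)$, the scalar $\mu$ ranges over the nonzero squares.
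* In $PSU_3(q)$, the element $h$ acts on $U_\beta/Z_\beta\cong\mathbb F_{q^2}$ by a scalar $\lambda$, and $\mu=\lambda^{q+1}$. Here $\lambda$ ranges over the subgroup of index $\gcd(3,q+1)$ in $\mathbb F_{q^2}^*$. Two elements of $U_\beta$ commute if and only if their images in $U_\beta/Z_\beta$ are $\mathbb F_q$-dependent.

Call $h\in L_{\alpha\beta}$ *good at $\beta$* if the following hold:

* $h^2$ fixes only $\alpha$ and $\beta$;
* if $p\ge5$, then $-1-\mu$ is a nonsquare and, in the unitary case, $\lambda\notin\mathbb F_q$.

Good elements exist. For $p\le3$, take a generator of $L_{\alpha\beta}$. For $p\ge5$, take a nonzero square $\mu\ne\pm1$ with $-1-\mu$ a nonsquare; there are $q/4+O(1)$ of these. In the unitary case, $\mu$ arises from at least $(q+1)/3$ values of $\lambda$, and at most two of them lie in $\mathbb F_q$.

**Lemma 5.** *Let $h\in L_{\alpha\beta}$ be good at $\beta$. If $g\in\operatorname{Aut}L$ satisfies $\alpha^g=\beta$ and $\beta^g\ne\alpha$, then $\kappa(h,g)$ is bounded.*

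*Proof.* Put $\gamma=\beta^g$ and $u=[h,h^g]$. The fixed sets of $h$ and $h^g$ are $\{\alpha,\beta\}$ and $\{\beta,\gamma\}$, so $u\in U_\beta$. If $u=1$, then $h^g$ preserves $\{\alpha,\beta\}$ and hence fixes $\alpha$, which is false. So $u\ne1$.

Suppose $p\le3$. Choose $u_1\in\{u,u^p\}$ of order $p$. Since $h^2$ does not centralize $u_1$ and $|\operatorname{Aut}C_p|\le2$, we have $u_1^h\notin\langle u_1\rangle$. The $p$-group $\langle u_1,u_1^h\rangle$ has bounded order and more than one subgroup of order $p$. It therefore contains a subgroup $C_p\times C_p$ generated by words of bounded length in $h,g$. Apply Lemma 3.

Suppose $p\ge5$. If $u\in Z_\beta$, put $u_1=u$. Otherwise put $u_1=[u,u^h]$, which is nontrivial because $\lambda\notin\mathbb F_q$. In both cases $1\ne u_1\in Z_\beta$. Inside $\langle Z_\beta,Z_\gamma\rangle$ we can write
$$u_1=E(a),\qquad (u_1^{-1})^h=E(-\mu a),$$
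and $u_1^g$ is a nontrivial lower unitriangular element. Apply Lemma 4 with $b=(-1-\mu)a$. ∎

Involutions need one more configuration.

**Lemma 6.** *Let $L=PSL_2(q)$. Let $y:\zeta\mapsto\delta/\zeta^\sigma$ be an involution of the projective line, where $\sigma\in\operatorname{Aut}\mathbb F_q$. For $\alpha\in\mathbb F_q^*$, put*
$$\mu=1-\delta/\alpha^{1+\sigma},\qquad h:\zeta\mapsto\alpha+\mu(\zeta-\alpha).$$
*If $h$ lies in $L$ and is good at $\infty$, then $\kappa(h,y)$ is bounded.*

*Proof.* We have $0^h=\alpha^y$. Hence $h^y=yhy$ sends $\infty$ to $\alpha$, and $g=(h^y)^{-1}$ sends $\alpha$ to $\infty$. Since $h$ is good, $g$ and $g^2$ have the same fixed points. So $\infty^g\ne\alpha$, and Lemma 5 applies. ∎

**Proposition 7.** *$\kappa_L(y)$ is bounded for $1\ne y\in\operatorname{Aut}L$.*

*Proof.* If $y^2\ne1$, choose $\alpha$ moved by $y^2$ and put $\beta=\alpha^y$. Apply Lemma 5 with $g=y$. From now on let $y$ be an involution.

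*Case $L=PSL_2(q)$.* Choose coordinates in which $y$ swaps $0$ and $\infty$. Then $y$ has the form in Lemma 6, with $\sigma^2=1$ and $\delta^\sigma=\delta$.

Suppose $\sigma=1$. If $p=2$, every $\mu\ne0,1$ occurs in Lemma 6, and we are done. If $p$ is odd, the polynomials $1-\delta t^2$ and $\delta t^2-2$ are squarefree and coprime. By Weil's bound for quadratic character sums, there are $q/4+O(\sqrt q)$ values of $t$ for which the first is a nonzero square and the second is a nonsquare. Choose such a $t\ne0$ and apply Lemma 6 with $\alpha=1/t$.

Suppose $\sigma\ne1$. The norm to the fixed field is surjective, so we may rescale to get $\delta=1$. If $p\le3$, choose $\alpha$ with $\mu\in\mathbb F_{\sqrt q}\setminus\{0,\pm1\}$. This $\mu$ is a square in $\mathbb F_q$, so Lemma 6 applies. If $p\ge5$, then $y$ normalizes $PSL_2(p)$ and acts on it as $\zeta\mapsto1/\zeta$. Use the case $\sigma=1$ when $p\ge q_0$, and Lemma 1(d) otherwise.

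*Case $L=PSU_3(q)$.* The involution $y$ swaps two points $\alpha,\beta$. It normalizes $\langle Z_\alpha,Z_\beta\rangle\cong SL_2(q)$ and acts nontrivially on its central quotient. Use the first case.

*Case $L={}^2G_2(q)$.* The outer automorphism group has odd order, and all involutions of $L$ are conjugate. So $y$ lies in a subgroup $PSL_2(q)$. Use the first case.

*Case $L=Sz(q)$.* Again $y\in L$ and all involutions are conjugate. Since $Sz(2)$ contains a dihedral group of order $10$, there is an involution $w$ with $yw$ of order $5$.

Let $\beta$ be the fixed point of $y$. The involutions fixing $\beta$ are the nontrivial elements of $Z(U_\beta)$, so $w$ moves $\beta$. Take $e\in Z(U_\beta)\setminus\{1,y\}$ and put $x=ew$. Then
$$\langle y,y^x\rangle=\langle y,y^w\rangle=\langle y,w\rangle$$
has order $10$. Thus $w$ and $e$ are words of bounded length in $x,y$. Apply Lemma 3 to $\langle y,e\rangle$ and $w$. ∎

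The following lemma is needed in higher rank.

**Lemma 8.** *Let $d,e\in\Omega$ be distinct. If $p\ge5$, put $h=1$. If $p\le3$, let $h$ be any element that is good at $d$. Then there are $a\in hU_d$ and $b\in U_e$ with $\kappa(a,b)$ bounded.*

*Proof.* Let $p\ge5$. Put $\Gamma=\langle E(1),E^-(1/6)\rangle\le SL_2(\mathbb Z[1/6])$, and let $N$ be the normal closure of $E(1)$ in $\Gamma$.

For $t=1,2,3$, the element $n(t)=E(t)E^-(-1/t)E(t)$ lies in $\Gamma$ and conjugates $E(t)$ to $E^-(-1/t)$. Hence $n(t)\in N$, and so $\operatorname{diag}(t,t^{-1})=n(t)n(1)^{-1}\in N$. Taking commutators with $E(1)$ gives $E(3),E(8)\in[N,N]$. Therefore $E(1)\in[N,N]$.

It follows that one fixed descending recursion has the constant value $E(1)$ at the generators of $\Gamma$. Reduce these generators modulo $p$ into $Z_d$ and $Z_e$.

Now let $p\le3$. The $U_d$-conjugates of $h$ lie in $hU_d$, are good at $d$, and have an arbitrary second fixed point. Suppose some $b\in U_e$ has $b^2\ne1$. Let $a$ be the conjugate whose second fixed point is $d^{b^{-1}}$. Since $b^2$ moves $d$, Lemma 5 applies to $(a,b)$.

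Otherwise $L=PSL_2(q)$ with $q$ even. Choose coordinates with $d=\infty$ and $e=1$, and let $b:\zeta\mapsto1/\zeta$. Write the multiplier of $h$ as $1-\alpha^{-2}$. Lemma 6 supplies an element $a$ with this multiplier, so $a\in hU_d$. ∎

## 4. Higher rank over large fields

Let $S$ be a simple group of Lie type in characteristic $p$, with $q\ge q_0$ and with $BN$-pair of rank at least $2$. Let $\Delta$ be its building, $W$ its Weyl group, $\ell$ the length function and $\delta$ the Weyl distance. The group $\operatorname{Aut}S$ acts faithfully on the chambers and may permute the types. We use the following standard facts [1, 10].

* The stabilizer in $S$ of a panel $\pi$ induces on $\pi$ a group of inner-diagonal automorphisms of a rank one group $L_\pi$. The induced group contains $L_\pi$ with index at most $3$. Here $L_\pi$ is $PSL_2(q^j)$ with $j\le3$, $PSU_3(q)$ or $Sz(q)$, acting as in §3.
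* The projection from one panel to another is either bijective, in which case the panels are *parallel*, or constant. Parallelism is symmetric. Two panels of an apartment are parallel exactly when they lie on the same wall.
* The root group $U_\rho$ of a half-apartment $\rho$ acts trivially on every panel having two chambers in $\rho$. If a panel $\pi$ has exactly one chamber $d$ in $\rho$, then $U_\rho$ acts faithfully on $\pi$ as $U_d\le L_\pi$.

Fix $1\ne y\in\operatorname{Aut}S$. Call a panel $\pi$ *skew* if it is not parallel to $\pi^y$ and the two chambers
$$d=\operatorname{proj}_\pi(\pi^{y^{-1}}),\qquad e=\operatorname{proj}_\pi(\pi^y)$$
are distinct.

**Lemma 9.** *If there is a skew panel $\pi$, then $\kappa_S(y)$ is bounded.*

*Proof.* Put $\pi'=\pi^{y^{-1}}$ and $d'=\operatorname{proj}_{\pi'}(\pi)$, so that $(d')^y=e$. Choose an apartment $\Sigma$ containing $d$ and $d'$. Let $\rho$ be the half-apartment containing $d$ and bounded by the wall of $\pi$. Define $\rho'$ from $d'$ and $\pi'$ in the same way.

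Both chambers of $\pi'\cap\Sigma$ project to $d$, so they lie in $\rho$. Thus $U_\rho$ induces $U_d$ on $\pi$ and acts trivially on $\pi'$. Symmetrically, $U_{\rho'}$ induces $U_{d'}$ on $\pi'$ and acts trivially on $\pi$.

*Claim.* If $p\le3$, some $t\in S$ acts trivially on $\pi'$ and induces on $\pi$ an element $h\in L_\pi$ that is good at $d$.

Suppose first that $S\ne{}^2F_4(q)$. Then $S$ is the central quotient of the group of $\mathbb F_q$-points of a simply connected algebraic group, and $\Sigma$ corresponds to a maximal split torus. Regard $\rho,\rho'$ as indivisible relative roots. They are not proportional, since their walls differ. The cocharacter
$$\eta=2\rho^\vee-\langle\rho',\rho^\vee\rangle\,\rho'^\vee$$
satisfies $\langle\rho',\eta\rangle=0$ and
$$m:=\langle\rho,\eta\rangle=4-\langle\rho',\rho^\vee\rangle\langle\rho,\rho'^\vee\rangle\in\{1,2,3,4\}.$$
Let $\xi$ generate $\mathbb F_q^*$, and put $t=\eta(\xi)^6$. This element fixes $\Sigma$ and centralizes $U_{\rho'}$, so it is trivial on $\pi'$. Being a sixth power, it induces an element of $L_\pi$. It acts on $U_\rho$ with weights $\xi^{6m}$ and possibly $\xi^{12m}$. For $q>97$ we get $C_{U_\rho}(t^2)=1$, as required.

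Now let $S={}^2F_4(q)$. The pointwise stabilizer $T$ of $\Sigma$ is $C_{q-1}^2$. The group $W$ is dihedral of order $16$, and its central involution inverts $T$. Since $T$ induces a group of order $q-1$ on $\pi'$, some $1\ne t\in T$ is trivial on $\pi'$.

If $t$ were also trivial on $\pi$, it would centralize $U_{\pm\rho}$ and $U_{\pm\rho'}$. It would then be fixed by the two corresponding reflections, and hence by the central involution, which is a power of their product. This is impossible because $|T|$ is odd. So $t$ induces a nontrivial element of a two-point stabilizer in $PSL_2(q)$ or $Sz(q)$. Such an element is good, and the claim follows.

If $p\ge5$, put $t=1$ and $h=1$. Let $x$ range over $tU_\rho U_{\rho'}$. Then $x$ stabilizes $\pi$ and $\pi'$, so both $x$ and $x^y$ stabilize $\pi$. The pair that they induce on $\pi$ ranges over all of $hU_d\times U_e$. Apply Lemma 8. ∎

We now examine automorphisms without skew panels. The next proof is a trace argument in the spirit of Benson [5].

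**Lemma 10.** *If $y$ stabilizes a residue $\mathcal R$ of type $J$, then some chamber $c\in\mathcal R$ has $\ell(\delta(c,c^y))\le|J|$.*

*Proof.* Work in the $\mathbb F_p$-space with basis $\mathcal R$. For $s\in J$, let $A_s$ send a chamber to the sum of the chambers in its $s$-panel.

We claim that $cA_{s_1}\cdots A_{s_k}$ is the sum of the set $X$ of chambers $d$ for which $\delta(c,d)$ is the product of a subword of $s_1\cdots s_k$. These products form a lower set in the Bruhat order. Every $s$-panel has one chamber at some Weyl distance $u$ from $c$, and all its other chambers are at distance $us>u$. So a panel meeting $X$ either meets it in one chamber or is contained in it. Both cardinalities are $1$ modulo $p$. Applying $A_s$ to the sum of $X$ therefore gives the sum of all $s$-panels meeting $X$. This proves the claim by induction.

Let $A=\prod_{s\in J}A_s$ in any order, and let $Y$ be the operator $c\mapsto c^{y^{-1}}$. Conjugation by $Y$ permutes the $A_s$. By the claim, $(AY)^k$ is the all-ones matrix for large $k$. Its trace is $|\mathcal R|\equiv1\pmod p$.

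Taking $k$ to be a power of $p$ gives $\operatorname{tr}(AY)\ne0$. Hence $c^y$ occurs in $cA$ for some $c$. ∎

The next minimal-displacement argument is modelled on one of Devillers, Parkinson and Van Maldeghem [7, §3].

**Lemma 11.** *If there is no skew panel, then one of the following holds.*

(i) *$y$ stabilizes, and acts nontrivially on, a residue whose type consists of pairwise commuting generators.*

(ii) *$\Delta$ has rank $2$ and $y$ interchanges the two types.*

*Proof.* Write $s\mapsto s'$ for the action of $y$ on types. Choose a chamber $c$ for which $w=\delta(c,c^y)$ has least length.

Suppose $w=1$. If $y$ preserves types, some fixed chamber is adjacent to a moved chamber, and their common panel gives (i). If $y$ does not preserve types and the rank is $2$, we have (ii). In the remaining case $y$ moves an end node of the Coxeter diagram. The orbit $J$ of this node consists of pairwise nonadjacent nodes, and the $J$-residue of $c$ gives (i).

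Suppose $w\ne1$, and put $J=\{s:\ell(sw)<\ell(w)\}$. For $s\in J$, let $\pi$ be the $s$-panel of $c$. Assume that $\pi$ and $\pi^y$ are not parallel. Since $\pi$ is not skew, the chamber $e=\operatorname{proj}_\pi(\pi^y)$ satisfies $e^y=\operatorname{proj}_{\pi^y}(\pi)$. Therefore
$$\ell(\delta(e,e^y))\le\ell(\delta(e,c^y))=\ell(w)-1,$$
contrary to the choice of $c$. So the panels are parallel, which means that $w^{-1}sw=s'$.

Let $w_J$ be the longest element of $W_J$. We have $w=w_Jv$, where $v$ is shortest in $W_Jw$ and the lengths add. Since $w^{-1}w_Jw=w_{J'}$, we also have $w=vw_{J'}$ with the lengths adding. Any left descent of $v$ is thus a left descent of $w$, and so belongs to $J$. By the choice of $v$, this forces $v=1$.

Hence $w=w_J$ and $J'=J$, so $y$ stabilizes the $J$-residue of $c$. Lemma 10 and the minimality of $w$ give $\ell(w_J)\le|J|$. Since $\ell(w_J)$ is the number of reflections of $W_J$, the elements of $J$ commute. As $y$ moves $c$, we have (i). ∎

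**Proposition 12.** *$\kappa_S(y)$ is bounded.*

*Proof.* By Lemma 9, we may assume that Lemma 11 applies.

In case (i), the residue $\mathcal R$ is a product of panels. The group induced on it by its stabilizer in $S$ has derived subgroup $\prod L_\pi$. The chambers of $\mathcal R$ correspond bijectively to the Sylow $p$-subgroups of this product. So the permutation induced by $y$ normalizes the product and does not centralize it. Apply Lemma 2 and Proposition 7. In particular, the proposition holds for all type-preserving automorphisms.

In case (ii), if $y^2\ne1$, apply this conclusion to $y^2$. So let $y^2=1$. The group $S$ is $PSL_3(q)$, $Sp_4(2^f)$ or $G_2(3^f)$.

For $PSL_3(q)$, the automorphism $y$ is a polarity of the projective plane. It comes from a nondegenerate symmetric or Hermitian form in dimension $3$, which has an orthonormal basis after scaling. In that basis $y$ is $g\mapsto(g^\sigma)^{-T}$ with $\sigma^2=1$. It normalizes a block $SL_2(q)$ and interchanges its two unitriangular subgroups. Apply Proposition 7.

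In the other two groups, $f$ is odd and $y$ is conjugate to the standard involutory graph-field automorphism [10, Theorem 2.5.12 and Proposition 4.9.1]. This automorphism normalizes, and acts nontrivially on, the subgroup $Sp_4(2)'\cong A_6$ or $G_2(3)$, respectively. Apply Lemma 1(d). ∎

## 5. The remaining simple groups

The constant $q_0$ is now fixed.

**Proposition 13.** *$\kappa_S(y)$ is bounded for every finite nonabelian simple group $S$ and every $1\ne y\in\operatorname{Aut}S$.*

*Proof.* By the classification, Lemma 1(d), and Propositions 7 and 12, two families remain. They are the alternating groups of large degree, and the classical groups of large dimension with $q<q_0$.

**Alternating groups.** Here $y$ is a permutation. If it moves at most $12$ points, it normalizes and acts nontrivially on a subgroup $A_{12}$, and Lemma 1(d) applies.

Otherwise, choose greedily a set $X$ of five points with $X\cap X^y=\emptyset$. As $x$ ranges over $\operatorname{Alt}(X)\times\operatorname{Alt}(X^y)$, the pair $(x,x^y)$ induces every pair of even permutations of $X^y$. Apply Lemma 1(c).

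**Classical groups.** Let $\tilde S\le GL(V)$ be the corresponding quasisimple group $SL$, $SU$, $Sp$ or $\Omega$. Its field $\mathbb F$ has bounded order, and we may assume that $\dim V$ exceeds any fixed constant. In the linear case, call every subspace totally singular.

We use the following observation.

> (†) Boundedly many elements $g_i\in GL(V)$, with each $g_i-1$ of bounded rank, generate a group of bounded order.

Indeed, for $g$ in that group, $g-1$ vanishes on $\bigcap_i\ker(g_i-1)$ and has image in $\sum_i\operatorname{im}(g_i-1)$. There are only boundedly many such linear maps.

The number $m=|\operatorname{Out}S|$ is bounded. Lift $y^m\in S$ to $g\in\tilde S$. Let $C$ be a large constant, to be chosen in Case 1, and assume $\dim V>C$.

*Case 1: $\operatorname{rank}(g-\lambda)>C$ for all $\lambda\in\mathbb F$.* We construct a three-dimensional subspace $X$ such that $X+Xg$ is totally singular of dimension $6$.

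Suppose that $Y=\langle v_1,v_1g,\dots,v_j,v_jg\rangle$ is totally singular of dimension $2j\le4$. The condition that $Y+\langle v,vg\rangle$ be totally singular is a system of boundedly many equations in $v$ over $\mathbb F_p$. They have degree at most $2$, and $v=0$ is a solution.

Warning's second theorem says that if a system over $\mathbb F_p$ has a solution and its degrees sum to $D$, then its solutions have density at least $p^{-D}$. So our system has at least $\varepsilon|V|$ solutions, for an absolute constant $\varepsilon>0$.

If $v$ and $vg$ are dependent modulo $Y$, then $v\in Y$ or $v(g-\lambda)\in Y$ for some $\lambda$. There are at most $(|\mathbb F|+1)\,|\mathbb F|^{4-C}|V|$ such vectors. Choose $C$ so that this is less than $\varepsilon|V|$. The construction can then continue, and it yields $X=\langle v_1,v_2,v_3\rangle$.

By Witt's theorem, the stabilizer of $X\oplus Xg$ in $\tilde S$ induces at least $SL(X\oplus Xg)$. So some $x\in\tilde S$ preserves both summands and acts on them by any prescribed elements of determinant $1$. The pair $(x,x^g)$ can therefore induce any pair in $PSL(Xg)\cong PSL_3(\mathbb F)$. By Lemma 1(c), $\kappa_S(y^m)$ is bounded, and hence so is $\kappa_S(y)$.

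*Case 2: $\operatorname{rank}(g-\lambda)\le C$ for some $\lambda$.* Then $\lambda\ne0$, and (†) applied to $\lambda^{-1}g$ shows that $y$ has bounded order.

The automorphism $y$ lifts to an automorphism of $\tilde S$ of the same order. The lift is induced by a semilinear map, possibly composed with inverse transpose. It therefore preserves $\operatorname{rank}(a-1)$ for $a\in\tilde S$.

The group $\tilde S$ is generated by long root elements $a$, and these satisfy $\operatorname{rank}(a-1)\le2$. Choose one with $k=a^{-1}a^y\ne1$. Since $\operatorname{rank}(k-1)\le4$, there is a $k$-invariant decomposition $V=V_1\oplus V_2$ with $\dim V_1=10$ and $k$ trivial on $V_2$. When there is a form, we take $V_1$ nondegenerate containing $V(k-1)$, and $V_2=V_1^\perp$.

Let $Q\le\tilde S$ be the quasisimple classical group of $V_1$. The element $k$ normalizes $Q$ and is not scalar on $V_1$, so $[Q,k]=Q$.

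The images of $a$ and $Q$ under $\langle y\rangle$ generate a $y$-invariant group $H$, which has bounded order by (†). Let $\bar H$ be its image in $S$. The normal closure of $y$ in $\bar H\langle y\rangle$ contains the image of $k$, and hence the nonsolvable image of $Q$. Lemma 1(d) completes the proof. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** Let $y\notin R(G)$. The socle of $G/R(G)$ is a direct product of nonabelian simple groups and has trivial centralizer. By Lemma 2 and Proposition 13, we have $\kappa_G(y)\le C_0$ for an absolute constant $C_0$.

Take $(w_1,f_1),\dots,(w_r,f_r)$ to be all descending recursions in $x,y$ of total length at most $C_0$. Then condition 2 implies condition 1.

If $y\in R(G)$, then $\langle x,y\rangle'\le R(G)$, so $\langle x,y\rangle^{(d+1)}=1$. Thus 1 implies 3. Clearly 3 implies 2. ∎

**Proof of Corollary B.** We suppress $x,y$ from the notation. Write $f_i=\prod_j[g_{ij}(z),h_{ij}(z)]$ with $g_{ij},h_{ij}\in M$, and put
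$$F_i(z,z')=\prod_j[g_{ij}(z),h_{ij}(z')].$$
Then $F_i(z,z)=f_i(z)$ and $F_i(z,1)=F_i(1,z')=1$.

Put $a_i=4^i$ and $T=2^{2r+3}$. The nonzero differences of the $2r$ numbers $a_i,2a_i$ are pairwise distinct modulo $T$. Define
$$u_{nT+a_i}=u_{nT+2a_i}=v_n^{(i)},$$
and put $u_m=1$ for all other $m\ge0$. For $m\ge2T$ we then have
$$u_m=\prod_{i=1}^rF_i(u_{m-T},\,u_{m-T+a_i})\;F_i(u_{m-T},\,u_{m-T-a_i}).$$
Indeed, the first factor of index $i$ is trivial unless $m\equiv a_i\pmod T$, and the second is trivial unless $m\equiv2a_i\pmod T$. In either of these cases, the surviving factor applies $f_i$ to the preceding term of the $i$th sequence.

This is a fixed recurrence of order at most $2T$. The characterization of $R(G)$ follows from Theorem A. ∎

**Proof of Corollary C.** Let $G\le GL_m(K)$. Condition 1 implies condition 2 as before.

Conversely, assume condition 2, and let $H\le G$ be finitely generated with $y\in H$. By Mal'cev's theorem, homomorphisms from $H$ to groups $GL_m$ over finite fields separate the elements of $H$. In each image of $H$, Theorem A places the image of $y$ in the radical. By Zassenhaus's theorem, these radicals have derived length bounded in terms of $m$. The same bound holds for the normal closure of $y$ in every such $H$, and hence in $G$. So $y\in R(G)$.

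For the last assertion, a solvable group of order at most $N$ has derived length $O(\log\log N)$ [8]. The length of $v_n^{(i)}$ grows at most exponentially in $n$. Now use condition 3. ∎
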